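\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tl}{\tilde}
\newcommand{\vn}{\mathbf n}
\newcommand{\ve}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}

\title{\bf Asymptotics of $\SL(2,\C)$ coherent invariant tensors\\ with arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the large spin behaviour of the group average of $n\ge3$ principal series matrix elements of $\SL(2,\C)$ between SU(2) coherent states of arbitrary spin. Don\`a, Fanizza, Martin-Dussaud and Speziale solved the critical point equations of this integral when the spins on one side are lowest, and left the Hessian undetermined. We prove an asymptotic expansion that includes control of large boosts, and express its leading coefficient through a determinant of triple products. For $n=3$ and general spins there are sixteen critical points in the classically allowed region, and their amplitudes are given by the derivative of a quartic polynomial. For $n\ge4$ a generic critical point is unique and non-degenerate. It is obtained by radicals for $n\geq5$, and after a one-parameter search for $n=4$. In the half-lowest case relevant to the EPRL model, we prove that the Hessian is non-degenerate for non-coplanar data, and that the two saddles need not combine into a cosine. For $n=3$ this case has four saddles, where two were expected.
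\end{abstract}

\tableofcontents

\section{Introduction}

A semiclassical formula in SU(2) recoupling theory has two geometric ingredients, a phase and an amplitude. For the $6j$ symbol they are the Regge action and the volume of a tetrahedron \cite{PR,Roberts}. More generally the amplitude is a determinant of Poisson brackets \cite{AHLY}, a fact that Haggard and Littlejohn used to obtain the asymptotics of the $9j$ symbol \cite{HL}. In this paper we compute both ingredients for the invariant tensors of the unitary principal series of $\SL(2,\C)$.

These tensors enter the EPRL spin foam model of quantum gravity \cite{EPRL}. The boundary states of that model use only the lowest SU(2) spin of each irrep, and so does the asymptotic analysis of its vertex \cite{BDFHP}. Higher spins appear when the vertex is decomposed into SU(2) symbols and booster functions \cite{Boosting}, which is also how it is evaluated numerically \cite{Martinon}. The asymptotics of boosters with lowest spins were studied in \cite{Puchta}, and in a coherent basis, also away from critical data, in \cite{ASS}.

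Non-lowest spins were addressed by Don\`a, Fanizza, Martin-Dussaud and Speziale \cite{DFMS}, whose work is our starting point. They showed that the critical points of a coherent invariant are pairs of closed sets of bivectors related by a Lorentz transformation, with one unknown `flag phase' for each non-lowest spin. They solved these equations in the half-lowest case, where all spins on one side are lowest. In the general case the flag phases could not be separated from the group element, and neither the solutions nor their number were found. In all cases the Hessian was left uncomputed, and its non-degeneracy rested on numerical tests.

Our aim is to remove these limitations. Theorem~\ref{T1} gives the asymptotic expansion for all $n\geq 3$ and all spins, with an explicit leading coefficient and a geometric criterion for non-degeneracy. Theorem~\ref{T2} verifies the criterion in the half-lowest case. It also gives a negative answer to the question, raised in \cite{DFMS}, of whether the two saddles have conjugate coefficients. Theorem~\ref{T3} solves the case $n=3$, which is that of the Clebsch-Gordan coefficients. Theorem~\ref{T4} treats the general case with $n\ge4$. It rests on a simple observation: the Lorentz transformation and the boundary data determine the bivectors \emph{linearly}, except for one component each, so the flag phases never have to be solved for.

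Our results have three limits. Caustics, where the Hessian degenerates, are not covered. For $n=4$ and general spins we reduce the equations to one unknown, but have no solution by radicals. Finally, our geometric formula gives the square of the leading coefficient, whose sign must be read from the Hessian matrix by the usual branch rule.

Scalar and vector products on $\C^3$ are bilinear. For spinors we write $\langle z|\zeta\rangle=\bar z^0\zeta^0+\bar z^1\zeta^1$ and $[\zeta|z\rangle=\zeta^0z^1-\zeta^1z^0$.

\section{Preliminaries}

\subsection{SU(2) coherent states in the principal series}

The irrep $(\rho,k)$, with $k>0$, acts on homogeneous functions on $\C^2$ by $U(h)f(z)=f(h^{-1}z)$. The scalar product is the integral of $\bar ff'$ over $z=(1,x)$ with measure $d^2x$. We multiply all quantum numbers by a parameter $\lambda$. The normalized coherent state of spin $\lambda l\ge\lambda k$ and unit spinor $\zeta$ is then \cite{DFMS}
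\begin{equation}\label{cs}
f=\frac{\mathcal N e^{\lambda\phi}}{\|z\|^2},\qquad
\phi=(l-k)\log[\zeta|z\rangle+(l+k)\log\langle z|\zeta\rangle-(l-i\rho)\log\|z\|^2,
\end{equation}
with $\mathcal N^2=\frac{2\lambda l+1}{\pi}\binom{2\lambda l}{\lambda l+\lambda k}$. We set $\vn=\langle\zeta|\sigma|\zeta\rangle$, $L=l\vn$ and $w=k-i\rho$.

Take $\zeta=(1,0)$ and $z=(1,x)$. Then $e^{2\re\phi}=t^{l-k}(1-t)^{l+k}$ with $t=|x|^2/(1+|x|^2)$. The maximum is attained on the circle $|x|^2=(l-k)/(l+k)$, which is a point if $l=k$, and it is non-degenerate in the transverse directions. We call this the \emph{maximal set}. Stirling's formula gives
\begin{equation}\label{stirling}
\mathcal N^2e^{2\lambda\max\re\phi}\simeq\frac{2l}{\pi}\sqrt{\frac{\lambda l}{\pi(l^2-k^2)}}\quad(l>k),\qquad
\mathcal N^2e^{2\lambda\max\re\phi}\simeq\frac{2\lambda k}{\pi}\quad(l=k),
\end{equation}
with relative corrections in integer powers of $1/\lambda$.

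\subsection{Bivectors and flag phases}

To a spinor $z$ we associate the complex vector $\Pi=-(\partial\phi/\partial z)\,\sigma z$. Since $(\partial\phi/\partial z)z=-w$, the Fierz identity gives
\[
\Pi\cdot\Pi=w^2,\qquad(\Pi\cdot\sigma)z=wz .
\]
We write $\Pi=\re\Pi+iK$. Up to complex conjugation, it is the self-dual bivector of \cite{DFMS}. On the maximal set $d\phi$ is imaginary, so under $z\mapsto\exp(\frac i2X\cdot\sigma)z$ with $X\in\C^3$,
\begin{equation}\label{var}
\delta\phi=-i\re(X\cdot\Pi).
\end{equation}
Evaluating $\Pi$ on the maximal set, we find
\begin{equation}\label{flag}
\Pi=l\vn-\frac il\Big(k\rho\,\vn+\sqrt{l^2-k^2}\,(\rho\re\ve+l\im\ve)\Big),
\end{equation}
where $(\re\ve,\im\ve,\vn)$ is a right-handed orthonormal frame. For $\zeta=(1,0)$ and $x>0$ one has $\ve=(1,i,0)$, and the other cases follow by rotation. The phase of $\ve$ is the flag phase, and it is arbitrary when $l=k$. Thus $\Pi$ maps the maximal set onto
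\[
\cC=\{\Pi\in\C^3:\ \re\Pi=L,\ \Pi\cdot\Pi=w^2\},
\]
which is a circle for $l>k$ and the point $w\vn$ for $l=k$.

\subsection{Lorentz transformations}\label{SecLor}

An element $h\in\SL(2,\C)$ defines a complex rotation $\Lambda$ by $h(X\cdot\sigma)h^{-1}=(\Lambda X)\cdot\sigma$. Suppose $\Lambda$ is not real. By the Cartan decomposition there are real unit vectors with $\Lambda\vu=\tl\vu$, unique up to a common sign. We call this pair the \emph{axis} of $\Lambda$. Choose right-handed orthonormal frames with third vectors $\vu$ and $\tl\vu$, and use the first for $\Pi$ and the second for $\tl\Pi=\Lambda\Pi$. With $\Pi^\pm=\Pi^1\pm i\Pi^2$,
\[
\tl\Pi^3=\Pi^3,\qquad\tl\Pi^\pm=e^{\pm(\eta+i\theta)}\Pi^\pm,\qquad\eta\neq0 .
\]
We replace the rapidity and the angle by
\[
y=e^{-i\theta}/\sinh\eta,\qquad C=\coth\eta,\qquad C^2=1+|y|^2 .
\]

Let $L=\re\Pi$ and $\tl L=\re\tl\Pi$, with transverse components $\alpha=L^+$ and $\tl\alpha=\tl L^+$. We have $2\alpha=\Pi^++\overline{\Pi^-}$ and $2\tl\alpha=e^{i\theta}(e^\eta\Pi^++e^{-\eta}\overline{\Pi^-})$. These two relations can be inverted:
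\begin{equation}\label{invert}
\Pi^+=y\tl\alpha-(C-1)\alpha,\qquad\overline{\Pi^-}=(C+1)\alpha-y\tl\alpha,\qquad\Pi^3=m+i\nu .
\end{equation}
Here $m=\vu\cdot L=\tl\vu\cdot\tl L$, and the real number $\nu$ is the only part of $\Pi$ not fixed by $\Lambda$, $L$ and $\tl L$. With $c=\bar\alpha\tl\alpha$, we obtain
\begin{equation}\label{chi}
\Pi\cdot\Pi=(m+i\nu)^2+\chi,\qquad\chi=-|y|^2(|\alpha|^2+|\tl\alpha|^2)+2C\re(yc)+2i\im(yc).
\end{equation}

\section{Coherent invariant tensors}

Consider $n\ge3$ strands with irreps $(\lambda\rho_a,\lambda k_a)$. Each carries a state $f_a$ with labels $(l_a,\zeta_a)$ and a state $\tl f_a$ with labels $(j_a,\tl\zeta_a)$. Quantities attached to the second state carry a tilde. The coherent invariant of \cite{DFMS} is
\begin{equation}\label{I}
\cI(\lambda)=\int_{\SL(2,\C)}dh\prod_{a=1}^n\big\langle\tl f_a,U(h)f_a\big\rangle .
\end{equation}
We normalize the Haar measure to be $d^6X$ at the identity, where $h=\exp(-\frac i2X\cdot\sigma)$. The parameter $\lambda$ runs over values for which the representations exist and $\lambda\sum k_a$ is an integer. The integrand is then even in $h$. Throughout, the data are closed: $\sum L_a=\sum\tl L_a=0$.

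\subsubsection*{Critical points}

The action is $S=\sum_a\phi_a(z_a)+\overline{\tl\phi_a(hz_a)}$. A critical point is a stationary point at which $\re S$ is maximal. By \eqref{var}, stationarity in $z_a$ and in $h$ gives the equations of \cite{DFMS},
\begin{equation}\label{crit}
\Pi_a\in\cC_a,\qquad\Lambda\Pi_a\in\tl\cC_a,\qquad\sum_a\Pi_a=0 .
\end{equation}
Conversely, a solution $(\Lambda,\Pi_a)$ determines $\pm h$, and determines $z_a$ as the eigenvector of $\Pi_a\cdot\sigma$ with eigenvalue $w_a$. We count $\pm h$ as one critical point, and denote its phase by $\Phi=\im S$.

We call a critical point \emph{rigid} if \eqref{crit} has no first-order deformation. That is, no non-zero $(\delta\Lambda,\delta\Pi_a)$ has $\delta\Pi_a$ tangent to $\cC_a$, $\delta(\Lambda\Pi_a)$ tangent to $\tl\cC_a$, and $\sum\delta\Pi_a=0$.

\subsubsection*{Critical points at infinity}

The group is not compact, so the action may also become stationary at infinite rapidity. We say that the data have a \emph{critical point at infinity} if there are signs $\epsilon_a$ and unit vectors $\vu,\tl\vu$ with
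\begin{equation}\label{inf}
\sum_a\epsilon_aw_a=0,\qquad\vu\cdot L_a=\tl\vu\cdot\tl L_a=\epsilon_ak_a\quad\text{for all }a .
\end{equation}
This is impossible for generic irreps. It is also impossible when one set is lowest and not collinear. Appendix~\ref{AppA} proves that if \eqref{inf} has no solution, then all critical points lie in a compact set, and large boosts contribute $O(\lambda^{-\infty})$ to \eqref{I}.

\section{Saddle point analysis}

We compute the Hessian determinant by turning it into a determinant of Poisson brackets. This follows the method of \cite{AHLY} for real phases, which we adapt to a complex phase and a group integration.

\subsection{The Hessian matrix}

We represent the complexified Lie algebra by pairs $X=(X',X'')\in\C^3\oplus\C^3$, the real elements being those with $X''=\overline{X'}$. On each strand define
\begin{equation}\label{omega}
\omega_a(X,Y)=\tfrac12\Pi_a\cdot(X'\times Y')+\tfrac12\bar\Pi_a\cdot(X''\times Y'').
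\end{equation}

Fix a critical point, write $h=h^{(c)}\exp(-\frac i2X\cdot\sigma)$, and let $h^{(c)}$ act on the tilded states. On each strand we use real coordinates $(\re x,\im x)$, and write the state and the conjugated tilded state as $u\,e^{i\lambda\psi}$ and $\tl u\,e^{-i\lambda\tl\psi}$. The prefactors $u,\tl u$ are positive, and $\im\psi\ge0\ge\im\tl\psi$ with equality at the critical point. There $p=d\psi=d\tl\psi$ is real.

The pairs $(x,p)$ are canonical coordinates on the orbit $\Pi\cdot\Pi=w^2$. The functions $\mu_X(x,p)=\re(X\cdot\Pi)$ are affine in $p$, and their Poisson brackets are $\{\mu_X,\mu_Y\}=\omega(X,Y)$. The one-parameter group generated by $X$ acts on the phase by $\partial_t\psi=-\mu_X(x,d\psi)$. Put $v_X=\partial_p\mu_X$, $b_X=\partial_x\mu_X$, $H=\psi''$ and $\tl H=\tl\psi''$. Differentiating once more gives $\partial_t^2\psi=v_X\cdot(b_X+Hv_X)$.

Collecting all strands, $v$ and $b$ become real $2n\times6$ matrices, and $H$, $\tl H$ become block diagonal. The closure condition gives $b^Tv-v^Tb=\sum_a\omega_a=0$. The Hessian of the total phase $\Psi=\sum_a(\psi_a-\tl\psi_a)$ in the variables $(x,X)$ is therefore
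\begin{equation}\label{hess}
\Psi''=\begin{pmatrix}H-\tl H&-(b+Hv)\\-(b+Hv)^T&v^T(b+Hv)\end{pmatrix}.
\end{equation}
Adding the first block column times $v$ to the second, we get
\begin{equation}\label{hess2}
\det\Psi''=\det\begin{pmatrix}H-\tl H&-(b+\tl Hv)\\-(b+Hv)^T&0\end{pmatrix}.
\end{equation}

\subsection{The determinant and the measure factor}

To eliminate $H$ and $\tl H$ we use the generators that preserve the states. With $\ve$ the vector in \eqref{flag}, set
\begin{equation}\label{Y}
Y_1=\begin{cases}(-\vn,-\vn)&l>k,\\(\bar\ve,-\frac w{\bar w}\bar\ve)&l=k,\end{cases}\qquad Y_2=(\ve,\ve).
\end{equation}
The state has highest weight along $\vn$, so $\mu_Y(x,d\psi)$ is constant in $x$ for $Y=(\vn,\vn)$ and $Y=(\ve,\ve)$. For $l=k$ and $\zeta=(1,0)$, the two components of $Y_1$ change $\phi$ by $-iw\bar x$ and $+iw\bar x$, up to $O(|x|^3)$. In all cases, differentiating in $x$ at the critical point gives
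\begin{equation}\label{bH}
b_Y+Hv_Y=0,\qquad Y=Y_1,Y_2 .
\end{equation}
For the tilded state we form \eqref{Y} from its own data, conjugate by $(Y',Y'')\mapsto(\overline{Y''},\overline{Y'})$, and apply $(\Lambda^{-1},\bar\Lambda^{-1})$. The resulting $\tl Y_1,\tl Y_2$ satisfy $b_{\tl Y}+\tl Hv_{\tl Y}=0$.

Let $V=(v_{Y_1},v_{Y_2})$ and $\tl V=(v_{\tl Y_1},v_{\tl Y_2})$ on each strand. In \eqref{hess2}, multiply the first block row by $\tl V^T$ and the first block column by $V$. By \eqref{bH},
\[
v_{\tl Y}\cdot(H-\tl H)v_Y=\omega(\tl Y,Y),\quad-v_{\tl Y}\cdot(b_X+\tl Hv_X)=\omega(\tl Y,X),\quad(b_X+Hv_X)\cdot v_Y=\omega(X,Y).
\]
The signs of the last six rows cancel in the determinant. Hence $\det\Psi''\prod_a\det V_a\det\tl V_a=\det W$, with
\begin{equation}\label{W}
W=\begin{pmatrix}\delta_{ab}\,\omega_a(\tl Y_{ar},Y_{as})&\omega_a(\tl Y_{ar},X_J)\\ \omega_b(X_I,Y_{bs})&0\end{pmatrix}.
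\end{equation}
Here $r,s=1,2$, and $X_I$ runs over the real basis given by the three unit vectors and $i$ times them. The entries of this $(2n+6)\times(2n+6)$ matrix are triple products of the classical vectors.

The factors $\det V$ combine with the measure. Since $u$ is a half-density, $u^2\det V$ is unchanged by M\"obius changes of chart, and we may evaluate it with $\zeta=(1,0)$ and $x\ge0$. The generators $(\vn,\vn)$ and $(\ve,\ve)$ have velocities $(\dot x,\dot{\bar x})=(ix,-i\bar x)$ and $(ix^2,i)$. For $l=k$, $Y_1$ has velocity $(-i,0)$ at $x=0$. In real coordinates we thus have $\det V=\frac i2x(1+x^2)$ for $l>k$, and $\det V=\frac i2$ for $l=k$. The prefactor $u^2$ is \eqref{stirling} divided by $(1+x^2)^2$, and $x/(1+x^2)=\sqrt{l^2-k^2}/2l$. Therefore
\begin{equation}\label{beta}
u^2\det V\simeq\frac{i}{2\pi}\,\beta\times\begin{cases}\lambda^{1/2}\\ \lambda\end{cases}\qquad
\beta:=\begin{cases}\sqrt{l/\pi}&l>k,\\2k&l=k.\end{cases}
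\end{equation}
The tilded state gives the complex conjugate expression, with $j$ in place of $l$.

\subsection{Non-degeneracy}

We now show that $\det\Psi''\ne0$ exactly at rigid critical points. The argument is the one used for spin foam vertices in \cite{KS,KP}. The form
\[
\im\Psi''=(\delta x-vX)^T\im H\,(\delta x-vX)-\delta x^T\im\tl H\,\delta x
\]
is a sum of two non-negative forms. A complex null vector of $\Psi''$ is therefore annihilated by $\im\Psi''$, and hence by $\re\Psi''$, so we may take it real. It satisfies $\im H(\delta x-vX)=0=\im\tl H\delta x$.

The kernels of $\im H$ and $\im\tl H$ are the tangent spaces of the maximal sets. So $(\delta x-vX,H(\delta x-vX))$ and $(\delta x,\tl H\delta x)$ are real vectors, tangent to $\cC_a$ and to $\Lambda^{-1}\tl\cC_a$ respectively. The first block row of \eqref{hess} says that they differ by the flow $(vX,-bX)$ of $X$. The second says that $\sum\delta\Pi_a=0$. This is a first-order deformation of \eqref{crit}. Conversely, such a deformation gives a null vector.

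\subsection{The asymptotic formula}

On the compact region left by Appendix~\ref{AppA} we use \cite[Theorems 7.7.1 and 7.7.5]{Hor}. For a smooth phase with $\im\Psi\ge0$, they state that a compact region where $|d\Psi|^2+\im\Psi>0$ contributes $O(\lambda^{-\infty})$. A point with $d\Psi=0$, $\im\Psi=0$ and $\det\Psi''\neq0$ contributes a series in $1/\lambda$. Its first term is the integrand times $\det(\lambda\Psi''/2\pi i)^{-1/2}$. Near the singularities of $\phi$ the integrand is exponentially small. Inserting \eqref{W} and \eqref{beta}, with a factor $2$ for $\pm h$, we obtain the following.

\begin{theorem}\label{T1}
Consider closed data with no critical point at infinity, and let $q$ be the number of non-lowest spins among the $2n$ labels $j_a,l_a$. If \eqref{crit} has no solution, then $\cI=O(\lambda^{-\infty})$. A solution is rigid if and only if $\det W\ne0$. If all solutions are rigid, they are finite in number and
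\begin{equation}\label{main}
\cI(\lambda)=\lambda^{-3-q/4}\sum_{(c)}e^{i\lambda\Phi^{(c)}}\Big(A^{(c)}+O(\lambda^{-1})\Big),\qquad
\big(A^{(c)}\big)^2=(-1)^{n+1}\,\frac{4(2\pi)^6\prod_a\beta_a\tl\beta_a}{\det W^{(c)}} .
\end{equation}
Each bracket has a complete expansion in $1/\lambda$. The coefficient $A^{(c)}$ is a positive multiple of the product of the principal inverse square roots of the eigenvalues of $-i\Psi''$.
\end{theorem}

The exponent is the one predicted in \cite{DFMS}. The coefficient and the proof that the expansion holds are new.

\section{Solutions and asymptotic formulas}

\subsection{Lowest case}

As a first check, take $j_a=l_a=k_a$, $\rho_a=\gamma k_a$ and $\tl L_a=L_a$, not collinear. The critical point is $\Lambda=1$, and the diagonal blocks of $W$ are $2ik_a$ times the identity. Writing $X=\va+i\vb$, their Schur complement is $-i$ times the form
\[
\tfrac12\sum_ak_a\big(|(\va+\gamma\vb)\times\vn_a|^2+(1+\gamma^2)|\vb\times\vn_a|^2\big).
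\]
This is the covariance of the Lorentz generators in the state, as it should be. It gives
\[
A=\frac{128\pi^3}{(1+\gamma^2)^{3/2}\det\sum_ak_a(1-\vn_a\vn_a^T)} .
\]

\subsection{Half-lowest case}\label{SecHL}

Let $l_a=k_a$ and $\rho_a=\gamma k_a$, with non-coplanar $L_a$. Put $\Gamma=1-i\gamma$. Then $\Pi_a=\Gamma L_a$, and the data fix the real matrix $T=\re(\Gamma\Lambda)$. Its singular values are $(d,d,1)$, with $d^2=1+(1+\gamma^2)\sinh^2\eta$. For $d>1$ they determine the axis and $|\eta|$, and each sign of $\eta$ determines $\theta$. These are the two solutions found in \cite{DFMS}.

We rotate the tilded data so that $\tl\vu=\vu$ and $T=\operatorname{diag}(d,d,1)$. The solutions are then $\Lambda^{\pm1}$, where $\Lambda$ fixes $\vu$ and acts on the orthogonal plane as
\begin{equation}\label{LamHL}
\Lambda=R_\theta\,(\cosh\eta-i\sinh\eta\;\vu\times),\qquad\tan\theta=\gamma\tanh\eta .
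\end{equation}
Here $R_\theta$ is the rotation about $\vu$.

Both solutions are rigid. Indeed $\delta\Pi_a=0$, so a deformation is a generator $\va+i\vb$ with $\va\times\tl L_a=\vb\times\tl K_a$. We have $\tl K_a=F\tl L_a$ with $F=\im(\Gamma\Lambda)T^{-1}$. This matrix equals $-\gamma$ on $\vu$, and on the orthogonal plane it equals
\[
-d^{-2}\big(\gamma+(1+\gamma^2)\sinh\eta\cosh\eta\;\vu\times\big).
\]
The $\tl L_a$ span $\R^3$, so $\va\times Z=\vb\times FZ$ for all $Z$, and hence $\vb\cdot(FZ\times Z)=0$. Taking $Z\perp\vu$ gives $\vb\cdot\vu=0$. Taking $Z=\vu+Z_\perp$ then gives $\vb\cdot\big(\vu\times(F+\gamma)Z_\perp\big)=0$. Since $F+\gamma$ is invertible on the plane, $\vb=0$, and so $\va=0$.

This proves the first statement below. The second is proved in Section~\ref{SecEx2}.

\begin{theorem}\label{T2}
Let $l_a=k_a$ and $\rho_a=\gamma k_a$, with non-coplanar $L_a$, and suppose there is a critical point that is not a rotation. Then \eqref{main} holds with exactly two terms, with no further assumption. For every $\gamma\ne0$ there are such data with $n=4$ and integer spins for which the two coefficients have different moduli. The leading order is then not a cosine.
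\end{theorem}

\subsection{General case with three strands}\label{Sec3}

For $n=3$ the two sets of data can be treated separately. Closure fixes the $2\times2$ Gram matrix $Q$ of $(\Pi_1,\Pi_2)$ in terms of the irreps:
\[
Q_{11}=w_1^2,\qquad Q_{22}=w_2^2,\qquad 2Q_{12}=w_3^2-w_1^2-w_2^2 .
\]
We assume $w_1\pm w_2\pm w_3\ne0$. This is equivalent to $\det Q\neq0$, and it excludes \eqref{inf}.

Call a \emph{completion} of $(L_a)$ a closed triple with $\Pi_a\in\cC_a$. A completion of $(L_a)$ and one of $(\tl L_a)$ have the same $Q$. They are therefore related by a unique $\Lambda$, the one that matches the bases $(\Pi_1,\Pi_2,\Pi_1\times\Pi_2)$. So the critical points are exactly the pairs of completions.

\subsubsection*{Multiplicity}

Let the $L_a$ form a non-degenerate triangle with all $l_a>k_a$, and let $G$ be the Gram matrix of $(L_1,L_2)$. We use a Gram determinant, as \cite{HL} does for the $9j$ symbol, where two admissible roots of a quartic also appear. The matrix $N_{ab}=L_a\cdot K_b$ has symmetric part $\frac12\im Q$, and the Gram matrix of $(K_1,K_2)$ is $G-\re Q$. The only unknown is the number $t$ in
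\begin{equation}\label{E}
N(t)=\tfrac12\im Q+t\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad E(t):=G-\re Q-N(t)^TG^{-1}N(t).
\end{equation}
The components of $K_1,K_2$ in the plane of the triangle are the columns of $(L_1,L_2)G^{-1}N(t)$. Their normal components form a vector $o\in\R^2$, and the only remaining condition is $E(t)=oo^T$. In particular $t$ is a root of the quartic
\[
P(t)=\det G\,\det E(t),
\]
which is the Gram determinant of $(L_1,L_2,K_1,K_2)$.

The coefficient of $t^2$ in $E(t)$ is negative definite. Hence the smallest eigenvalue of $E(t)$ is strictly concave and tends to $-\infty$ at both ends. If it is always negative there is no completion, and we call the spins \emph{forbidden}. If it is somewhere positive, it has exactly two zeros $t_\pm$. We call the spins \emph{allowed} if in addition $E(t_\pm)\ne0$. Each root then gives two vectors $\pm o$, so there are four completions. At $t_\pm$ the smallest eigenvalue is simple and, by concavity, has non-zero slope. Thus $P'(t_\pm)\ne0$.

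\subsubsection*{Asymptotics}

The off-diagonal blocks of $W$ are now square, so $|\det W|=|\det B\det\tl B|$ with $B=(\omega_a(X_I,Y_{as}))$. The adjoint action has unit determinant, so $\tl B$ can be evaluated from the tilded data alone. With $X=\va+i\vb$,
\begin{align*}
l>k:&\quad\omega(X,Y_1)=\vb\cdot(\vn\times K),&&\omega(X,Y_2)=il\,\va\cdot\ve-\vb\cdot(\ve\times K),\\
l=k:&\quad\omega(X,Y_1)=w\,\vb\cdot\bar\ve,&&\omega(X,Y_2)=ik\,(\va+\gamma\vb)\cdot\ve .
\end{align*}
In both cases $B$ is block triangular. Let $\Delta=|L_1\times L_2|$, and let $\mathbf z$ be the unit normal of the triangle. Up to a phase $\ve_a=\mathbf z\times\vn_a+i\mathbf z$, which gives
\[
|\det(\ve_a)|=\Delta\,(l_1+l_2+l_3)/(l_1l_2l_3).
\]
A lowest set with common $\gamma$ has $|\det B|=(k_1k_2k_3)^2(1+\gamma^2)^{3/2}|\det(\ve_a)|^2$. A non-lowest set has $|\det B|=|\det(\ve_a)\det(L_a\times K_a)|$.

Using closure, and writing brackets for triple products,
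\[
\det(L_a\times K_a)=[L_1L_2K_1][L_2K_1K_2]-[L_1L_2K_2][L_1K_1K_2]=-\tfrac12P'(t).
\]
The last equality holds because the cofactors of the Gram matrix of four vectors in $\R^3$ are the signed products of their triple products, and $t$ enters only through $L_1\cdot K_2$ and $L_2\cdot K_1$. We define $\kappa^2=\beta_1\beta_2\beta_3/|\det B|$, so that for an allowed set and a lowest set respectively,
\begin{equation}\label{kappa}
\kappa^2=\frac{2\,(l_1l_2l_3/\pi)^{3/2}}{\Delta\,(l_1+l_2+l_3)\,|P'(t_\pm)|},\qquad
\kappa^2=\frac{8\,k_1k_2k_3}{(1+\gamma^2)^{3/2}\Delta^2(k_1+k_2+k_3)^2} .
\end{equation}

\begin{theorem}\label{T3}
Let $n=3$ and $w_1\pm w_2\pm w_3\ne0$, with both triangles non-degenerate. If one set is forbidden, then $\cI=O(\lambda^{-\infty})$. If both sets are allowed, there are exactly sixteen critical points. If one is allowed and the other is lowest with $\rho_a=\gamma k_a$, there are exactly four. All of them are rigid, and \eqref{main} holds with $|A^{(c)}|=16\pi^3\kappa\tl\kappa$.
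\end{theorem}

In \cite{DFMS} the half-lowest case with $n=3$ was expected to have two critical points. The count is four because each root $t_\pm$ gives two completions, which are mirror images in the plane of the triangle.

\subsubsection*{Booster functions}

The invariant with $n=3$ is the booster $B_3$ times two SU(2) coherent $3j$ symbols. Laplace's method on SU(2) gives each symbol the squared modulus $\lambda^{-3/2}(\pi l_1l_2l_3)^{-1/2}/|\det(\ve_a)|$ at leading order \cite{LS}. The Haar measure of \cite{Boosting} is ours divided by $256\pi^4$. In that normalization, and for two allowed sets, the sixteen terms of $B_3$ have moduli
\[
\frac{1}{8\pi^2\lambda^3}\sqrt{\frac{l_1l_2l_3\,j_1j_2j_3}{|P'(t_\pm)\,\tl P'(\tl t_\pm)|}} .
\]

\subsection{General case with four or more strands}

We assume $j_1\ne l_1$, so that $\Lambda$ is not a rotation, and apply Section~\ref{SecLor} on each strand. The transverse components in \eqref{invert} are linear in the data, so they close automatically. The system \eqref{crit} is therefore equivalent to
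\begin{equation}\label{red}
\vu\cdot L_a=\tl\vu\cdot\tl L_a=:m_a,\qquad(m_a+i\nu_a)^2+\chi_a=w_a^2,\qquad\sum_a\nu_a=0 .
\end{equation}
The flag phases have disappeared. Once \eqref{red} is solved, they follow from \eqref{invert} and \eqref{flag}. Read in the other direction, \eqref{red} lists all such critical data: one chooses closed $m_a,\nu_a,\alpha_a,\tl\alpha_a$ and a pair $(y,C)$ freely, and reads off the irreps.

\subsubsection*{Determination of the Lorentz transformation}

The first equation of \eqref{red} is linear in the axis. For generic critical data its solutions form a line if $n\ge6$, and a plane if $n=5$. The condition $|\vu|=|\tl\vu|$ then leaves at most two axes. For $n=4$ it leaves a conic.

Fix an axis with all $m_a\neq0$ and $\sum c_a/m_a\ne0$, as is generically the case. The imaginary part of the second equation and the closure of the $\nu_a$ give
\begin{equation}\label{line}
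\nu_a=-\frac{k_a\rho_a+\im(yc_a)}{m_a},\qquad\im\Big(y\sum_a\frac{c_a}{m_a}\Big)=-\sum_a\frac{k_a\rho_a}{m_a} .
\end{equation}
Thus $y$ lies on a known straight line. The real part reads
\begin{equation}\label{quartic}
\nu_a^2+|y|^2(|\alpha_a|^2+|\tl\alpha_a|^2)+k_a^2-\rho_a^2-m_a^2=2C\re(yc_a).
\end{equation}
Square \eqref{quartic} for $a=1$, use $C^2=1+|y|^2$, and parametrize the line by length. The result is a quartic equation whose leading coefficient is at least $(|\alpha_1|^2-|\tl\alpha_1|^2)^2=(l_1^2-j_1^2)^2>0$. So each axis gives at most four values of $y$. They are critical if and only if \eqref{quartic} holds on all strands with a common $C=\pm\sqrt{1+|y|^2}$.

\subsubsection*{Multiplicity}

To define genericity we regard the spins as real numbers. Let $\cZ$ be the $6n$-dimensional manifold of all $(\Lambda,\Pi_a)$ with $\sum\Pi_a=0$. Each of its points is critical for the data $L_a=\re\Pi_a$, $\tl L_a=\re\Lambda\Pi_a$ and $w_a^2=\Pi_a\cdot\Pi_a$. Appendix~\ref{AppB} shows that these data generically determine the point. With the construction above, this gives our last result.

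\begin{theorem}\label{T4}
Let $n\ge4$. Outside a closed semi-algebraic subset of $\cZ$ of lower dimension, a point of $\cZ$ is the only critical point of its data, it is rigid, and there is no critical point at infinity. Points with rational spins are dense in this set, and for them
\[
\cI(\lambda)=\lambda^{-3-n/2}e^{i\lambda\Phi}\big(A+O(\lambda^{-1})\big),\qquad
A^2=(-1)^{n+1}\,\frac{4(2\pi)^6}{\pi^n\det W}\prod_a\sqrt{j_al_a}.
\]
For $n\ge5$ the critical point is obtained from the data by radicals, through \eqref{red}--\eqref{quartic}. For $n=4$ the same formulas give it in terms of one point on a conic.
\end{theorem}

The modulus of a generic invariant with $n\geq 4$ therefore does not oscillate at leading order. The pair of saddles in Section~\ref{SecHL} is a special feature of that case.

\section{Examples}

\subsection{Triangles with a common $\gamma$}

Let $n=3$ and $\rho_a=\gamma k_a$. Suppose that the $k_a$ form a triangle with Gram matrix $G_0$, and put $\Delta_0^2=\det G_0>0$. Then $Q=\Gamma^2G_0$. Let $\tau_1\le\tau_2$ be the eigenvalues of $G_0^{-1}G$. In a basis with $G_0=1$ and $G$ diagonal, and with $t=\Delta_0s$, the entries of \eqref{E} are
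\[
E_{11}=\frac{(\tau_1-1)(\tau_1+\gamma^2)}{\tau_1}-\frac{s^2}{\tau_2},\quad
E_{22}=\frac{(\tau_2-1)(\tau_2+\gamma^2)}{\tau_2}-\frac{s^2}{\tau_1},\quad
E_{12}=\gamma s\Big(\frac1{\tau_1}-\frac1{\tau_2}\Big).
\]
The quartic factorizes:
\[
P=\Delta_0^4\big(s^2-(\tau_1-1)(\tau_2+\gamma^2)\big)\big(s^2-(\tau_2-1)(\tau_1+\gamma^2)\big).
\]
The eigenvalues of $E$ are even in $s$, so $E$ is somewhere positive if and only if $E(0)>0$, that is $G>G_0$. The spins are thus allowed exactly when the numbers $\sqrt{l_a^2-k_a^2}$ satisfy the strict triangle inequalities and the triangles $(l_a)$ and $(k_a)$ are not similar. The admissible roots are those of the first factor, and
\[
|P'(t_\pm)|=2\Delta_0^3(1+\gamma^2)(\tau_2-\tau_1)\sqrt{(\tau_1-1)(\tau_2+\gamma^2)} .
\]
For instance, $k_a=(1,1,1)$ and $l_a=(2,2,3)$ give $\tau_1=7/3$, $\tau_2=9$ and $|P'|=10(1+\gamma^2)\sqrt{9+\gamma^2}$.

\subsection{A tetrahedron with unequal amplitudes}\label{SecEx2}

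We take the setting of Section~\ref{SecHL} with $n=4$ and $\vu=(0,0,1)$. We compare $|\det W|$ at $\Lambda$ and $\Lambda^{-1}$ for small rapidity.

Read $W$ as a linear map. It acts on a common generator $X$, plus a combination of $Y_{a1},Y_{a2}$ on each strand. Together these move $(\Pi_a,\bar\Pi_a)$ by $(\Gamma\xi_a+\xi_a',\,\bar\Gamma\xi_a-\xi_a')$, where
\[
\xi_a=k_at_a\ve_a+\va\times L_a,\qquad\xi'_a=k_at'_a\bar\ve_a+\vb\times L_a .
\]
The complex variables $(t_a,t'_a,\va,\vb)$ are related to the original ones by a linear map independent of $\eta$. By \eqref{omega}, the rows of $W$ are equivalent to $\sum\xi_a$, $\sum\xi'_a$, and the scalar products of $\tl\vn_a$ and $\overline{\tl\ve_a}$ with
\[
\delta\tl L_a=T\xi_a+i(\im\Lambda)\xi'_a .
\]

Phases do not affect $|\det W|$, so we take $\ve_a=\hat\vartheta_a+i\hat\varphi_a$ in terms of the polar angles of $\vn_a$, and likewise for $\tl\ve_a$. The tilded and untilded frames then differ by $O(\eta^2)$, and $T=1+O(\eta^2)$. Also $\vn_a\cdot\xi_a=0$. Divide the $\tl\vn_a$ row by $i\sinh\eta\sin\tl\vartheta_a$. By \eqref{LamHL}, the two rows of strand $a$ become
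\[
(R_{-\theta}\hat\varphi_a)\cdot\xi'_a+O(\eta)\,\xi_a,\qquad\big(\bar\ve_a+O(\eta^2)\big)\cdot\xi_a+O(\eta)\,\xi'_a .
\]
The off-diagonal blocks change the determinant only at order $\eta^2$. The $\xi$ block is constant at this order, with determinant proportional to $\det\sum k_a(1-\vn_a\vn_a^T)\neq0$.

In the $\xi'$ block we eliminate $t'_a$. The pivots have modulus $k_a+O(\theta^2)$, and
\[
t'_a=i(1-i\theta\cos\vartheta_a)\,\vb\cdot R_{-\theta}\hat\vartheta_a+O(\theta^2).
\]
The common rotation $R_{-\theta}$ has unit determinant. We are left with
\begin{equation}\label{M}
|\det W|=\text{const}\cdot\eta^4\big(|\det M|+O(\eta^2)\big),\qquad M=\sum_ak_a(1-i\theta\cos\vartheta_a)\,\bar\ve_a\hat\vartheta_a^T .
\end{equation}

Now choose, for a small $\varepsilon>0$,
\[
L_1=(1+\varepsilon)(1,0,1),\quad L_2=(1,0,-1),\quad L_3=(0,2,0),\quad L_4=(-2-\varepsilon,-2,-\varepsilon).
\]
Only $\hat\vartheta_4$ has a non-zero second component. So the second column of $M$ is a multiple of $\bar\ve_4$, with a non-zero coefficient whose modulus is constant to first order in $\theta$. We factor out this coefficient, remove the $\bar\ve_4$ terms from the other two columns, and let $\varepsilon\to0$. Up to sign, the determinant that remains is
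\[
\det\begin{pmatrix}\sqrt2&i(2-\theta)&-i/\sqrt2\\-\sqrt2\,\theta&-2i&i/\sqrt2\\ i\theta&-2-\sqrt2&-1\end{pmatrix}=i\sqrt2\,(3+\sqrt2)(1-\theta)+O(\theta^2).
\]
The two critical points have opposite values of $\theta=\gamma\eta+O(\eta^3)$. At fixed small $\varepsilon$, \eqref{main} and \eqref{M} give
\[
|A(\Lambda)|\,/\,|A(\Lambda^{-1})|=1+\big(1+O(\varepsilon)\big)\gamma\eta+O(\eta^2).
\]
This differs from $1$ for $\gamma\ne0$ and small $\eta\neq0$.

The inequality persists on an open set of $(L_a,\eta)$, and it remains to find integer spins there. We have $k_a^2=m_a^2+|\alpha_a|^2$ and $j_a^2=m_a^2+d^2|\alpha_a|^2$. The $|\alpha_a|$ vary independently on non-collinear planar quadrilaterals, and the $m_a$ obey only $\sum m_a=0$. The map $(|\alpha_a|,m_a,d)\mapsto(k_a,j_a)$ is a local diffeomorphism wherever all $m_a\neq0$ and $\sum|\alpha_a|^2/m_a\ne0$, which is a dense set. Hence the open set contains data with rational spins, and rescaling makes them integers. This completes the proof of Theorem~\ref{T2}.

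\section{Conclusions}

The asymptotics of the coherent invariants is governed by the rigidity of a complex polygon whose real parts are prescribed in two Lorentz frames. The number of such polygons is the number of saddles, and the determinant \eqref{W}, which tests their rigidity, gives the amplitude. This description holds for all spins. It shows that the number of saddles depends strongly on the case: sixteen or four for triangles, two for half-lowest polyhedra with a common $\gamma$, and one for generic polyhedra.

For the EPRL model, the coherent boosters with non-coplanar critical data now have a proved leading order, including its normalization. Studies of their interference with the SU(2) symbols should keep the two saddles separate, because their weights can differ. Uniform approximations near caustics remain open, as do the asymptotics of the orthonormal boosters with $n\ge4$ and non-lowest spins.

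\appendix

\section{Large boosts are negligible}\label{AppA}

Write $h=\tl g\,e^{r\sigma_3/2}g^{-1}$ with $g,\tl g\in\SU(2)$, so that $dh\propto\sinh^2r\,dr\,dg\,d\tl g$. Let $\vu$ and $\tl\vu$ be the images of the third axis under $g$ and $\tl g$. We parametrize spinors by $z(s)=(e^{-s/2},e^{s/2})$ with $s\in\C/2\pi i\mathbb Z$. Then
\[
\langle\tl f,U(h)f\rangle=\mathcal N\tl{\mathcal N}\int\frac{d^2s}{4\cosh(\re s)\cosh(\re s+r)}\,
\exp\lambda\Big(\overline{\tl\phi(\tl gz(s))}+\phi(gz(s+r))\Big).
\]
Let $\Omega$ be the product of $\sinh^2r$ and the $n$ weights in these integrals. Each weight integrates to $O(re^{-r})$, so $\Omega$ is integrable over $r\ge1$ for $n\ge3$. In that region every derivative of $\Omega$ is bounded by a multiple of $\Omega$.

Insert smooth cut-offs that keep each of the $2n$ normalized spinors within a distance $\delta$ of its maximal set. By \eqref{stirling} and the integrability of $\Omega$, the error is exponentially small. We have $\phi(z)=\phi(z/\|z\|)+2i\rho\log\|z\|$, and both $z(s)/\|z(s)\|$ and $\log\|z(s)\|$ have bounded derivatives of all positive orders. So on the remaining region the derivatives of $S$ and of the cut-offs in $(r,s_a)$ are bounded, uniformly in all variables.

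We claim that $|\nabla_{r,s}S|$ is bounded away from zero there, for small $\delta$ and $r\ge r_0$. Otherwise there is a sequence with $r\to\infty$ and $\nabla_{r,s}S\to0$, along which the spinors approach their maximal sets. Passing to a subsequence, $g$, $\tl g$ and the normalized spinors converge. The limits define $\Pi_a\in\cC_a$ and $\tl\Pi_a\in\tl\cC_a$. Since $\partial_sz=-\frac12\sigma_3z$, the derivatives of $S$ in $s_a$ and in $r$ give
\[
\vu\cdot\Pi_a=\tl\vu\cdot\tl\Pi_a,\qquad\sum_a\im(\vu\cdot\Pi_a)=0 .
\]
On each strand one of $|\re s_a|$ and $|\re s_a+r|$ diverges along a subsequence. The corresponding limit spinor is an eigenvector of $\tl\vu\cdot\sigma$ or of $\vu\cdot\sigma$. By the definition of $\Pi$, the common value $\vu\cdot\Pi_a=\tl\vu\cdot\tl\Pi_a$ is then $\epsilon_aw_a$ for a sign $\epsilon_a$. Taking real parts and using $\sum L_a=0$, we obtain \eqref{inf}, a contradiction.

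In particular there is no critical point with $r\ge r_0$. Insert a smooth cut-off supported in $r\geq r_0$, and integrate by parts $N$ times with $\overline{\nabla S}\cdot\nabla/(\lambda|\nabla S|^2)$. All resulting integrands are bounded by a multiple of $\Omega$, so there are no boundary terms. The result is bounded by $\lambda^{-N}$ times the polynomially growing factors \eqref{stirling}. Since $N$ is arbitrary, this region contributes $O(\lambda^{-\infty})$.

\section{The generic critical point is unique}\label{AppB}

We count dimensions of semi-algebraic sets. The dimension does not increase under semi-algebraic maps or under closure, and a set of full dimension contains an open set \cite[Section 2.8]{BCR}.

Where $\Lambda$ is not real, \eqref{invert} gives coordinates $(\Lambda,\mathsf v_a,\nu_a)$ on $\cZ$. Here $\mathsf v_a=(L_a,\tl L_a)$ lies in the hyperplane $\vu\cdot L=\tl\vu\cdot\tl L$, and $\sum\mathsf v_a=0=\sum\nu_a$. After removing a set of lower dimension, we may assume the following:
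\begin{itemize}
\item $l_1\ne j_1$, and both the $L_a$ and the $\tl L_a$ span $\R^3$;
\item no non-empty proper partial sum of the $m_a$ vanishes;
\item the $c_a$ are pairwise independent over $\R$.
\end{itemize}

Suppose that a second point, denoted with primes, has the same data. Then $\Lambda'$ is not real either. Put $D_a=m_a^2-m_a'^2$ and $\chi_a-\chi'_a=R_a+2iI_a$. Equating the two expressions \eqref{chi} gives $m'_a\nu'_a=m_a\nu_a+I_a$ and $\nu_a^2-\nu_a'^2=D_a+R_a$. Eliminating $\nu'_a$,
\begin{equation}\label{quad}
D_a\nu_a^2+2m_aI_a\nu_a+I_a^2+m_a'^2(D_a+R_a)=0 .
\end{equation}
For $D_a\ne0$ the roots are
\begin{equation}\label{roots}
\nu_a=\Big(-m_aI_a\pm m'_a\sqrt{I_a^2-D_a(D_a+R_a)}\Big)\big/D_a .
\end{equation}

\subsubsection*{Equal axes}

We use the same frames for both points, so $m'_a=m_a$ and $I_a=\im((y-y')c_a)$. If $y'=y$, then $\nu'_a=\nu_a$ and $R_a=0$. This forces $C'=C$, and the points coincide. If $y'\neq y$, at most one $I_a$ vanishes, and \eqref{quad} with closure determines all the $\nu_a$. The first point is then fixed by $(\Lambda,\mathsf v_a,y',C')$. These parameters have dimension $6+5(n-1)+2=5n+3<6n$.

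\subsubsection*{Distinct axes}

Since both sets span $\R^3$, we have $\vu'\ne\pm\vu$ and $\tl\vu'\ne\pm\tl\vu$. The $\mathsf v_a$ lie in the intersection $\cE$ of two hyperplanes. This space has dimension four, and it projects onto both the $L$ and the $\tl L$ space. The parameters $(\Lambda,\Lambda',\mathsf v_a)$ have dimension $12+4(n-1)=4n+8$.

Let $p$ be the number of strands with $D_a=0$. If $p=n$, then $m'_a=\pm m_a$ with both signs occurring, and a proper partial sum of the $m_a$ vanishes. So $p<n$. The conditions $D_a=0$ then lower the dimension by $p$. The $\nu_a$ of these strands are subject to closure, and the others take at most two values. The total dimension is at most $4n+7$ if $p\ge1$, and at most $4n+8$ if $p=0$. This is less than $6n$ unless $n=4$ and $p=0$.

In that last case, suppose the dimension is $24$. Then some choice of roots \eqref{roots} satisfies $\sum\nu_a=0$ on an open set of parameters. Fix the two axes and the signs of $C,C'$ as at a point of this set. Form the product of $\sum\nu_a$ over all sixteen choices of roots, and clear the denominators $D_a$. This is a real-analytic function of $(y,y',\mathsf v_1,\mathsf v_2,\mathsf v_3)\in\C^2\times\cE^3$, so it vanishes identically.

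Now put $y'=0$, so that $\chi'_a=0$, and take $y$ small. All radicands in \eqref{roots} are then negative, and both roots have real part $-m_a\im(yc_a)/D_a$. It follows that
\[
\sum_{a=1}^4\frac{m(\mathsf v_a)\,\overline{\alpha(\mathsf v_a)}\,\tl\alpha(\mathsf v_a)}{m(\mathsf v_a)^2-m'(\mathsf v_a)^2}=0
\]
for all $\mathsf v_a\in\cE$ with $\sum\mathsf v_a=0$ and non-zero denominators. The forms $m$ and $m'$ are independent on $\cE$, and $\alpha$ and $\tl\alpha$ vanish only in codimension two. So the first term has a pole along $m(\mathsf v_1)=m'(\mathsf v_1)$. For generic $\mathsf v_2,\mathsf v_3$ the other terms stay finite there, a contradiction. This proves generic uniqueness.

\subsubsection*{Rigidity and rational spins}

The map from $\cZ$ to the data is polynomial, and we have shown that it is injective on a dense open set. By the constant rank theorem, its differential is injective outside a set of lower dimension. For non-lowest spins this is rigidity. Generically $\sum\epsilon_aw_a\ne0$ for all signs, which excludes \eqref{inf}.

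Finally, we show that the $3n$ spins are independent functions on $\cZ$. The $l_a$ and $j_a$ can be varied freely through the $|\alpha_a|$ and $|\tl\alpha_a|$. At fixed $\mathsf v_a$ we have $k_a=\re\sqrt{(m_a+i\nu_a)^2+\chi_a}$. Consider a point with $m_1=\nu_1=0$ that is otherwise generic. There $\partial k_1/\partial\nu_1=0$ and $\partial k_1/\partial y\ne0$, while $\partial k_a/\partial\nu_a\ne0$ for $a>1$. The Jacobian of the $k_a$ in the variables $(y,\nu_2,\dots,\nu_n)$ is therefore triangular and of rank $n$. By analyticity the spins define a submersion on a dense open set, so the points with rational spins are dense.

\end{document}
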